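\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\scS}{\mathcal{S}}
\newcommand{\Xo}{X^{\circ}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Hermitian Yang-Mills connections on modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

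\begin{abstract}
Let $E$ be a stable vector bundle, or Higgs bundle, over a compact Hermitian manifold. We show that on any modification, with exceptional locus of size $\epsilon$, the pullback of $E$ has a Hermitian-Einstein metric which is within $O(\epsilon|\log\epsilon|)$ of the original one, uniformly up to the exceptional locus. For the blowup of a submanifold we compute the leading term, which shows that this rate is optimal. We also treat semistable bundles, where the connections converge to that of the graded object. This extends results of Dervan-Sektnan and Clarke-Tipler.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question in complex geometry is how canonical metrics respond to a bimeromorphic change of the manifold. For Hermitian Yang-Mills connections on the blowup of a K\"ahler manifold at points, Dervan and Sektnan answered this by gluing \cite{DS}. They asked for analogues for blowups along submanifolds, for non-K\"ahler manifolds, and for Higgs bundles. Here we treat all three at once, for an arbitrary modification, and we find the optimal rate of convergence.

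Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n\geq2$. Let $\pi:Y\to X$ be a modification, that is, a bimeromorphic holomorphic map from a compact complex manifold, which we assume is not an isomorphism. Its centre $Z\subset X$ has codimension at least two and may be singular. We set $F=\pi^{-1}(Z)$, identify $\Xo=X\setminus Z$ with $Y\setminus F$, and fix a Hermitian metric $\theta$ on $Y$. We call a family of Hermitian metrics $\omega_\epsilon$ on $Y$ \emph{tame} if
$$C^{-1}\pi^*\omega\leq\omega_\epsilon\leq C\theta,\qquad \omega_\epsilon\to\omega\ \text{ in } C^\infty_{\rm loc}(\Xo)\ \text{ as }\epsilon\to0,$$
and \emph{linear} if in addition $|\omega_\epsilon-\pi^*\omega|_{\omega_\epsilon}\leq C\epsilon\,\Lambda_{\omega_\epsilon}\theta$. For example, $\pi^*\omega+\epsilon\lambda$ is linear for any smooth real $(1,1)$-form $\lambda$ which is positive on $\ker d\pi$. The glued metrics of \cite{DS} are tame.

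Let $(E,\phi)$ be a Higgs bundle on $X$. A Hermitian metric $h$ on $E$ is \emph{Hermitian-Einstein} if $i\Lambda_\omega(F_h+[\phi,\phi^*])=c\Id$ for a constant $c$. When $\phi=0$, this says that the Chern connection of $h$ is Hermitian Yang-Mills. We prove the following.

\begin{thm}\label{main}
Suppose $(E,\phi)$ is simple and has a Hermitian-Einstein metric $h$, and let $\omega_\epsilon$ be tame. For all small $\epsilon>0$, the pullback $(\pi^*E,\pi^*\phi)$ has an $\omega_\epsilon$-Hermitian-Einstein metric $h_\epsilon=(\pi^*h)e^{s_\epsilon}$, where $s_\epsilon\to0$ uniformly on $Y$ and in $C^\infty_{\rm loc}(\Xo)$. If the family is linear, then
$$\sup_Y|s_\epsilon|\leq C\epsilon|\log\epsilon|.$$
\end{thm}

If $E$ is not simple, the theorem applies to each simple summand. The direct sum of the resulting metrics is Hermitian-Einstein exactly when the summands still have equal slopes on $Y$, as they do in the setting of \cite{DS}.

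For $\omega_\epsilon=\pi^*\omega+\epsilon\theta$, the mere existence of $h_\epsilon$ is known in many cases, through the openness of stability and the Hitchin-Kobayashi correspondence. So is convergence on compact subsets of $\Xo$. We refer to Buchdahl \cite{Bu} for surfaces, to \cite{Sib,Ch,CGN} for the K\"ahler case, to \cite{LZZ} for Higgs sheaves on K\"ahler manifolds, and to Pan \cite{Pan} for the non-K\"ahler case. Several of these papers allow singular sheaves or spaces. The point of Theorem \ref{main} is the control on the whole of $Y$.

When the centre is smooth we can identify the leading term. Let $Y=\Bl_ZX$, where $Z$ is a submanifold of codimension $k\geq2$, so that $F$ is the bundle of lines in $N=(TZ)^\perp$. Let $\rho$ be the squared norm of the canonical section of $\mathcal O(F)$, for a metric which restricts on $F$ to the one that $\omega$ induces on the tautological line bundle. The form $i\partial\db\log\rho$ extends smoothly from $\Xo$ to $Y$. Put $R=i(F_h+[\phi,\phi^*])$, and let $B$ be a smooth self-adjoint section of $\End E$ over $X$ which along $Z$ equals the trace of $R$ over $N$.

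\begin{thm}\label{expansion}
In Theorem \ref{main}, take $Y=\Bl_ZX$ and $\omega_\epsilon=\pi^*\omega+\epsilon\, i\partial\db\log\rho$. After multiplying $h_\epsilon$ by a suitable constant, we have everywhere on $Y$
$$\Big|s_\epsilon+\frac{\epsilon}{k}\log(\rho+\epsilon)\,B\Big|\leq C\epsilon,\qquad |\nabla s_\epsilon|_{\omega_\epsilon}\leq \frac{C\epsilon}{\sqrt{\rho+\epsilon}}.$$
In particular the Chern connections of $h_\epsilon$ and $\pi^*h$ differ by at most $C\sqrt\epsilon$.
\end{thm}

Thus $s_\epsilon=k^{-1}\epsilon|\log\epsilon|B+O(\epsilon)$ on $F$, while $s_\epsilon=O(\epsilon)$ away from $F$. Whenever $B|_Z\neq0$, the rate in Theorem \ref{main} is therefore optimal, however $h_\epsilon$ is normalised. Since $B|_Z=c\Id-\Lambda_{\omega|_Z}(R|_Z)$, the trace-free part of the logarithmic term measures the failure of $h|_Z$ to be weakly Hermitian-Einstein. It is nonzero, for instance, for $T\pr^n$ and a linear subspace $Z$ of positive dimension.

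The closest earlier work beyond \cite{DS} is that of Clarke and Tipler \cite{CT}. They consider a semistable vector bundle on a K\"ahler manifold and blow up a submanifold of codimension at least three. They assume that the graded object $\Gr(E)$ is locally free, that its summands are pairwise non-isomorphic, and that the Jordan-H\"older filtration is unique. We obtain their stability criterion with none of these hypotheses, together with convergence statements. Write $\mu$ and $\mu_\epsilon$ for the slopes on $(X,\omega)$ and $(Y,\omega_\epsilon)$. Subsheaves are always taken to be $\phi$-invariant. For $S\subset E$ saturated, let $\hat S\subset\pi^*E$ be the saturated subsheaf which equals $S$ over $\Xo$.

\begin{thm}\label{semistable}
Let $(E,\phi)$ be semistable, with a Jordan-H\"older filtration $0=E_0\subset\dots\subset E_\ell=E$ and graded object $\Gr(E)$. Let $\omega_\epsilon$ be tame.
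\begin{enumerate}[(i)]
\item For all small $\epsilon$, the Higgs bundle $\pi^*E$ is stable if and only if $\mu_\epsilon(\hat S)<\mu_\epsilon(\pi^*E)$ for all saturated $0\neq S\subsetneq E$ with $\mu(S)=\mu(E)$. The same holds for semistability, with weak inequalities.
\end{enumerate}
Now let $\epsilon\to0$ through values for which $\pi^*E$ is polystable.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item Suppose $\Gr(E)$ is locally free, with operator $D''_0=\db_0+\phi_0$ and Hermitian-Einstein metric $h$. There are Higgs structures $D''_0+\gamma_\epsilon$ over $X$, each isomorphic to $E$, whose pullbacks have Hermitian-Einstein metrics $(\pi^*h)e^{s_\epsilon}$. Here $\gamma_\epsilon\to0$ in $C^\infty(X)$, and $s_\epsilon\to0$ uniformly on $Y$ and in $C^\infty_{\rm loc}(\Xo)$. If the family is linear, then
$$\|\gamma_\epsilon\|_{C^l}+\sup_Y|s_\epsilon|\leq C_l\big(\epsilon|\log\epsilon|+\sqrt{\nu_\epsilon}\big)$$
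for all $l$, where $\nu_\epsilon=\max_{1\leq i\leq\ell}\big(\mu_\epsilon(\pi^*E)-\mu_\epsilon(\pi^*E_i)\big)$.
\item Suppose $\omega$ and $\omega_\epsilon$ are K\"ahler and $\phi=0$, with $\Gr(E)$ arbitrary. Then the Hermitian Yang-Mills connections of $\pi^*E$ subconverge over $\Xo$ in the sense of Uhlenbeck, and every limit is the admissible Hermitian Yang-Mills connection of $\Gr(E)^{**}$.
\end{enumerate}
\end{thm}

For non-degenerating metrics on a fixed manifold, convergence to the graded object is due to Clarke-Tipler \cite{CT2} and Delloque \cite{De} in the locally free case, and to Klemyatin \cite{Kl} in general. The arXiv version of \cite{CT} states convergence on the blowup in every Sobolev norm. We make no such claim: Remark \ref{nocurv} shows that the curvatures need not converge uniformly on $Y$, even for line bundles. No result of \cite{CT} is used below.

Our strategy replaces weighted spaces by the maximum principle. The main input is a family of explicit bounded functions whose Laplacians are large near $F$, uniformly for tame metrics. These bound the distance between two bundle metrics near $F$ by their distance on a fixed compact subset of $\Xo$. It follows that an almost Hermitian-Einstein metric at bounded distance from the expected limit is in fact close to it. The continuity path of Uhlenbeck and Yau starts close to the expected limit, and so can never move away.

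Some natural questions remain. We do not treat parabolic bundles, which were also proposed in \cite{DS}. In Theorem \ref{semistable}(iii) we do not identify the bubbling set, and we need the K\"ahler condition for the energy bound.

\vspace{4mm}

\noindent{\bf Outline:} Section \ref{prelim} collects the facts we need about Hermitian-Einstein metrics. In Section \ref{barrier-section} we construct the barriers and use them to define a norm, and in Section \ref{linear-section} we prove uniform estimates in this norm. Section \ref{main-section} proves Theorem \ref{main} and Theorem \ref{semistable}(ii). Theorem \ref{expansion} is proved in Section \ref{sub-section}, and the rest of Theorem \ref{semistable} in Section \ref{ss-section}.

\section{Preliminaries on Hermitian-Einstein metrics}\label{prelim}

General references for this section are \cite{LT,Si}. Let $(M,\omega)$ be a Hermitian manifold, and write $\Delta=i\Lambda\partial\db$. If $M$ is compact and connected, Gauduchon's theorem \cite{Ga} gives a unique smooth positive probability measure $m$ such that $\Delta u=f$ is solvable exactly when $\int f\,dm=0$. The degree of a line bundle is $\int i\Lambda F\,dm$, and the degree of a coherent sheaf is that of its determinant. This is a positive multiple of the usual degree for the Gauduchon metric conformal to $\omega$. Slopes and stability are defined from it as usual.

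A Higgs bundle is a holomorphic bundle $E$ with a holomorphic $\End E$-valued one-form $\phi$ such that $\phi\wedge\phi=0$. We put $D''=\db+\phi$. Morphisms commute with $D''$, and $E$ is \emph{simple} if its endomorphisms are scalars. For a metric $h$ we set
$$K(h)=i\Lambda(F_h+[\phi,\phi^*]),$$
and we write $c$ for $c\Id$. On a compact manifold, a saturated subsheaf $S$ with orthogonal projection $p$ satisfies the Chern-Weil formula
\begin{equation}\label{CW}
\deg S=\int_M\big(\tr(pK(h))-|D''p|^2\big)\,dm.
\end{equation}
In particular $K(h)=c$ forces $c=\mu(E)$. The Hitchin-Kobayashi correspondence \cite{Do,UY,LY,Si,LT2} states that a Higgs bundle on a compact Hermitian manifold has a Hermitian-Einstein metric if and only if it is polystable. We need it only for Theorem \ref{semistable}.

Let $H=hf$ be a second metric, with $f=e^s$. The function $\dist(h,H)=|s|=(\tr s^2)^{1/2}$ is the fibrewise distance in the nonpositively curved space of Hermitian inner products. We have
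\begin{equation}\label{diff}
K(H)-K(h)=i\Lambda\big(\db(f^{-1}\partial_hf)+[\phi,f^{-1}[\phi^*,f]]\big).
\end{equation}
In an orthonormal eigenbasis of $s$, with eigenvalues $\lambda_a$, this gives the pointwise identity of Donaldson and Simpson
\begin{equation}\label{identity}
\tr\big((K(H)-K(h))s\big)=-\tfrac12\Delta|s|^2+\sum_{a,b}\frac{e^{\lambda_a-\lambda_b}-1}{\lambda_a-\lambda_b}\,|(D''s)_{ab}|^2,
\end{equation}
which does not require $\omega$ to be closed. The terms with $a=b$ add up to at least $|\partial|s||^2$. Hence, where $s\neq0$ and for any constant $c$,
\begin{equation}\label{kato}
\Delta|s|\geq-\frac{\tr\big((K(H)-K(h))s\big)}{|s|}\geq-|K(H)-c|_H-|K(h)-c|_h.
\end{equation}
The linearisation of $K$ at $h$ is $L_h\xi=i\Lambda(\db\partial_h\xi+[\phi,[\phi^*,\xi]])$. For self-adjoint $\xi$, the quadratic part of \eqref{identity} reads
\begin{equation}\label{linid}
\tr(\xi L_h\xi)=-\tfrac12\Delta|\xi|^2+|D''\xi|^2.
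\end{equation}

The next two lemmata are essentially standard. We include proofs because our metrics are neither K\"ahler nor Gauduchon. The first uses a rescaling argument of Donaldson \cite{Do}.

\begin{lem}\label{interior}
Let $V'\Subset V\subset M$ be open, and let $(\omega,D'',h)$ range over a set of data which is compact in $C^\infty_{\rm loc}(V)$. For $a_0>0$ and $1<p<\infty$ there is a $C$ such that
$$a:=\sup_V\big(|s|+|K(he^s)-K(h)|\big)\leq a_0\quad\text{implies}\quad\|s\|_{W^{2,p}(V')}\leq Ca.$$
\end{lem}

\begin{proof}
Let $f=e^s$ and let $U\Subset V$ be a coordinate ball. We first claim that the product of $|\nabla f|$ with the distance to $\partial U$ is uniformly bounded. If not, take a sequence for which it is unbounded, and rescale by $|\nabla f|$ at points where it is maximal. The rescaled maps have bounded gradient, hence bounded Laplacian by \eqref{diff}, on balls exhausting $\C^n$. They subconverge in $C^1_{\rm loc}$ to a nonconstant positive Hermitian matrix function $f$ on $\C^n$, with $f^{\pm1}$ bounded and $\sum_\alpha\partial_{\bar\alpha}(f^{-1}\partial_\alpha f)=0$. This $f$ is smooth, and
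$$\Delta f=\sum_\alpha(\partial_\alpha f)^*f^{-1}\partial_\alpha f\geq0,\qquad\Delta f^{-1}=\sum_\alpha f^{-1}(\partial_\alpha f)f^{-1}(\partial_\alpha f)^*f^{-1}\geq0.$$
The averages of a bounded subharmonic function over large balls tend to its supremum. So the averages of $f$ tend to a matrix $f_\infty\geq f$, and those of $|f-f_\infty|$ tend to zero. The averages of $f^{-1}$ then tend to $f_\infty^{-1}$, which gives $f_\infty^{-1}\geq f^{-1}$. Thus $f=f_\infty$, a contradiction.

With the gradient locally bounded, \eqref{diff} shows that $b=f-\Id$ satisfies $|\Lambda\db\partial_hb|\leq C(|\nabla b|+a)$ and $|b|\leq Ca$. The interior $L^p$ estimate completes the proof.
\end{proof}

If $he^s$ is Hermitian-Einstein, or solves \eqref{path} below, Schauder estimates then bound all derivatives of $s$. The path \eqref{path} is that of Uhlenbeck-Yau \cite{UY}, and the way it is started is taken from \cite{LT}.

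\begin{lem}\label{UYpath}
Let $M$ be compact, let $h$ be any metric on $E$ and let $c=\mu(E)$. There is a continuous path of smooth metrics $H_t=he^{s_t}$, for $t>0$, with
\begin{equation}\label{path}
K(H_t)-c+ts_t=0,\qquad\int_M\tr s_t\,dm=0.
\end{equation}
If $\sup|s_t|$ is bounded as $t\to0$, then $H_t$ subconverges smoothly to a Hermitian-Einstein metric. This is the case whenever $E$ has a Hermitian-Einstein metric.
\end{lem}

\begin{proof}
The second equation follows by integrating the trace of the first. By \eqref{kato}, a solution satisfies
\begin{equation}\label{pathineq}
\Delta|s_t|\geq t|s_t|-|K(h)-c|
\end{equation}
where $s_t\neq0$, so $t\sup|s_t|\leq\sup|K(h)-c|$. By Lemma \ref{interior}, the solutions therefore form a compact set when $(t,h)$ varies in a compact set with $t>0$.

Vary a solution $H$ by $\dot H=H\xi$. The linearised operator is $\xi\mapsto L_H\xi+t\dot s$, which has index zero. In an eigenbasis of $s$, each entry of $\dot s$ is a positive multiple of the same entry of $\xi$, so $\tr(\dot s\xi)>0$ where $\xi\neq0$. By \eqref{linid} and the maximum principle, the linearised operator is invertible. Solutions can thus be continued along any smooth path of pairs $(t,h)$. The metric $h$ is itself a solution for the pair $(1,he^{K(h)-c})$, so the path $H_t$ exists. The convergence statement follows from Lemma \ref{interior}.

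Finally, suppose $H'$ is Hermitian-Einstein, and write $H_t=H'e^{s'}$. At a maximum of $|s'|$, the first inequality of \eqref{kato} gives $\tr(s_ts')\leq0$. Since $h=H_te^{-s_t}$ and $H'=H_te^{-s'}$, nonpositive curvature gives $\dist(h,H')\geq|s_t-s'|_{H_t}\geq|s'|$ at that point. Hence $H_t$ is bounded.
\end{proof}

\section{Barrier norms}\label{barrier-section}

From now on $\omega_\epsilon$ is a tame family, and we omit $\pi^*$ on forms and metrics. A subscript $\epsilon$ on $\Lambda$, $\Delta$, $K$, $m$ or $\deg$ refers to $(Y,\omega_\epsilon)$. Constants $C$ are independent of $\epsilon$.

\begin{lem}\label{psi}
There are a smooth function $\psi\leq0$ on $\Xo$, tending to $-\infty$ along $Z$, and a constant $A$, such that $\theta'=A\omega+i\partial\db\psi$ satisfies on $\Xo$
$$\theta'\geq C^{-1}\theta,\qquad|\partial\psi|^2_{\theta'}\geq C^{-1}e^{-\psi}-C.$$
\end{lem}

\begin{proof}
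By Hironaka's Chow lemma \cite{Hi} and resolution of singularities, there is a composition $Y'\to X$ of blowups with smooth centres over $Z$ which factors through $Y$, and for which the preimage of $Z$ is a simple normal crossing divisor $\sum D_i$. As for any such composition, there are $a_i>0$ and metrics on $\mathcal O(D_i)$ such that, with $\psi=\sum a_i\log|s_{D_i}|^2$ and $A$ large, $\theta'$ extends to a Hermitian metric on $Y'$. This gives the first inequality. By scaling, we may assume $\sum a_i=1$ and $\psi\leq0$.

Near a point of the divisor, $\psi$ is $\sum_{i\in I}a_i\log|y_i|^2$ plus a smooth function, in suitable coordinates with $|y_i|\leq1$. Hence $|\partial\psi|^2_{\theta'}\geq C^{-1}\max_I|y_i|^{-2}-C$, while $e^{-\psi}\leq C\max_I|y_i|^{-2}$.
\end{proof}

Put $w=e^{\psi/2}$, and let $X_\tau=\{w\geq\tau\}$, a compact subset of $\Xo$. Tameness gives $\Lambda_\epsilon\omega\leq C$ and $\omega_\epsilon\leq C\theta'$. For a convex increasing function $\chi$ we thus have
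\begin{equation}\label{chi}
\begin{split}
\Delta_\epsilon\chi(\psi)&=\chi'\,\Lambda_\epsilon(\theta'-A\omega)+\chi''\,|\partial\psi|^2_{\omega_\epsilon}\\
&\geq C^{-1}\big(\chi'\Lambda_\epsilon\theta+\chi''w^{-2}\big)-C(\chi'+\chi'').
\end{split}
\end{equation}
In particular there are $C_1$ and a small $\tau_0\in(0,1)$, independent of $\epsilon$, with
\begin{equation}\label{basic}
\Delta_\epsilon\psi>-C_1\ \text{ on }\Xo,\qquad\Delta_\epsilon w\geq1\ \text{ on }\{w\leq\tau_0\}.
\end{equation}
Small powers of a defining section, and their regularisations, are familiar as barriers for K\"ahler metrics with cone singularities, see for example \cite{CGP}. We use them to measure error terms.

\begin{definition}
Let $f$ be a continuous function on $Y$, or a continuous section of a Hermitian bundle. Its \emph{barrier norm} $\|f\|_\epsilon$ is the infimum of those $a>0$ for which there is a $v\in C^2(\Xo)$ with
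$$|v|\leq a,\qquad\Delta_\epsilon v\geq|f|-a.$$
\end{definition}

This is homogeneous, subadditive and monotone in $|f|$, and $\|f\|_\epsilon\leq\sup|f|$.

\begin{prop}\label{small}
\begin{enumerate}[(i)]
\item If $0<\tau<\frac12$ and $|f|\leq1$, then $\|f\|_\epsilon\leq C\tau|\log\tau|+\sup_{X_\tau}|f|$. Hence $\|f_\epsilon\|_\epsilon\to0$ whenever the $f_\epsilon$ are uniformly bounded and tend to zero locally uniformly on $\Xo$.
\item We have $\|\min(1,\epsilon\Lambda_\epsilon\theta)\|_\epsilon\leq C\epsilon|\log\epsilon|$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v=\chi(\psi)=\tau\log(1+w/\tau)$, so that $0\leq v\leq C\tau|\log\tau|$. The derivatives
$$\chi'=\frac{\tau w}{2(\tau+w)},\qquad\chi''=\frac{\tau^2w}{4(\tau+w)^2}$$
are at most $\tau$. Where $w\geq\tau$ we have $\chi'\geq\tau/4$, and where $w\leq\tau$ we have $\chi''w^{-2}\geq1/16$. So \eqref{chi} gives
$$\Delta_\epsilon v+C\tau\geq C^{-1}\begin{cases}1&\text{on }\{w\leq\tau\},\\ \tau\Lambda_\epsilon\theta&\text{on }\{w\geq\tau\}.\end{cases}$$
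This proves (i), and taking $\tau=\epsilon$ proves (ii).
\end{proof}

\section{Linear theory}\label{linear-section}

We need uniform estimates for $\Delta_\epsilon$ on $Y$, and a Liouville property for their limit on $\Xo$.

\subsection{Linear theory on $Y$}

\begin{prop}\label{maxprin}
Let $u\geq0$ be continuous on $Y$ and smooth where it is positive. Suppose that there $\Delta_\epsilon u\geq tu-|f|-b$, for constants $t,b\geq0$.
\begin{enumerate}[(i)]
\item For $\tau\leq\tau_0$ we have $\sup_Yu\leq\sup_{X_\tau}u+3\|f\|_\epsilon+b\tau$.
\item If $b=0$ and $0<t\leq1$, then $t\sup_Yu\leq3\|f\|_\epsilon$.
\end{enumerate}
Moreover, every continuous $f$ satisfies
\begin{equation}\label{L1}
\int_Y|f|\,dm_\epsilon\leq\|f\|_\epsilon.
\end{equation}
\end{prop}

\begin{proof}
Let $a,v$ be as in the definition of $\|f\|_\epsilon$, and let $\eta>0$. Each function we maximise below contains the term $\eta\psi$, so its maximum is attained away from $F$.

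For (i), consider $u+v+(a+b+C_1\eta)w+\eta\psi$ on $\{w\leq\tau\}$. By \eqref{basic} its Laplacian is positive where $u>0$. So its maximum is attained where $u=0$ or $w=\tau$. On $\{w\leq\tau\}$ we obtain
$$u+\eta\psi\leq\sup_{X_\tau}u+2a+(a+b+C_1\eta)\tau,$$
and we let $\eta\to0$.

For (ii), at a maximum of $u+v+\eta\psi$ on $\Xo$ we have $tu\leq a+C_1\eta$. Letting $\eta\to0$ gives $\sup u\leq2a+a/t$.

For \eqref{L1}, let $g\leq|f|$ be smooth on $Y$, and solve $\Delta_\epsilon u'=g-\int g\,dm_\epsilon$. At a maximum of $v-u'+\eta\psi$ we find $\int g\,dm_\epsilon\leq a+C_1\eta$.
\end{proof}

\begin{lem}\label{measures}
We have $m_\epsilon\to m$ in $C^\infty_{\rm loc}(\Xo)$. If the functions $f_\epsilon$ are uniformly bounded and converge to $f$ locally uniformly on $\Xo$, then $\int f_\epsilon\,dm_\epsilon\to\int f\,dm$. In particular $\deg_\epsilon\pi^*L\to\deg L$ for every line bundle $L$ on $X$.
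\end{lem}

\begin{proof}
By \eqref{L1} and Proposition \ref{small}(i), $m_\epsilon(Y\setminus X_\tau)\leq C\tau|\log\tau|$. The densities of $m_\epsilon$ are bounded in $L^1$ and lie in the kernel of the adjoint of $\Delta_\epsilon$. So they subconverge in $C^\infty_{\rm loc}(\Xo)$, the limit $m'$ is a probability measure, and the statement about integrals holds with $m'$ in place of $m$. For $u\in C^\infty(X)$ the functions $\Delta_\epsilon u$ are uniformly bounded, so $\int\Delta u\,dm'=0$. Hence $m'=m$.
\end{proof}

\subsection{Linear theory on $\Xo$}

\begin{lem}\label{liouville}
\begin{enumerate}[(i)]
\item Consider a linear differential equation of order at most two with smooth coefficients on $X$. A bounded smooth solution on $\Xo$ is a distributional solution on $X$.
\item If $u$ is bounded and smooth on $\Xo$ with $\Delta u\geq0$, then $\Delta u=0$.
\item Let $\iota$ be a bounded morphism between Higgs bundles over $\Xo$ which are Hermitian-Einstein with the same constant. Then $\iota^*$ is also a morphism.
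\end{enumerate}
\end{lem}

\begin{proof}
The $\delta$-neighbourhood of $Z$ has volume $O(\delta^4)$. So there are cutoff functions $\chi_\delta\in C_c^\infty(\Xo)$, with values in $[0,1]$ and tending to $1$, whose first and second derivatives tend to zero in $L^1$. This gives (i). It also gives $\int\chi_\delta\Delta u\,dm\to0$, since the adjoint of $\Delta$ with respect to $m$ kills constants. This proves (ii). For (iii), apply (ii) to the Bochner formula $\Delta|\iota|^2=|\partial\iota|^2+|[\phi^*,\iota]|^2=|D''\iota^*|^2$.
\end{proof}

\section{Proof of the main result}\label{main-section}

We prove Theorem \ref{main} and Theorem \ref{semistable}(ii) together. In this section $0=E_0\subset\dots\subset E_\ell=E$ is a filtration by Higgs subbundles. We assume that the quotients $Q_i=E_i/E_{i-1}$ are simple, and have Hermitian-Einstein metrics $h_i$ with a common constant $c$. Theorem \ref{main} is the case $\ell=1$.

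Let $G=\bigoplus Q_i$, with operator $D''_0$ and metric $h=\bigoplus h_i$. Put $c_\epsilon=\mu_\epsilon(\pi^*E)=\mu_\epsilon(\pi^*G)$, which tends to $c$ by Lemma \ref{measures}. We say that forms with values in $\bigoplus_i\mathrm{Hom}(Q_{i+q},Q_i)$ have \emph{weight} $q$. Let $\scS$ be the set of smooth $\End G$-valued one-forms $\gamma=\sum_{q\geq1}\gamma^{(q)}$ on $X$, with $\gamma^{(q)}$ of weight $q$, such that
$$D''_0\gamma+\gamma\wedge\gamma=0,\qquad(D''_0)^*\gamma=0.$$
This normalisation is the one used in \cite{ST,CT}. We write $\|\gamma\|=\sup_X|\gamma|$, and $G_\gamma$ for the Higgs bundle $(G,D''_0+\gamma)$. A \emph{gauge} is a filtration-preserving isomorphism of Higgs bundles $g:G_\gamma\to E$, for some $\gamma=\gamma(g)\in\scS$. If $\ell=1$, then $\scS=\{0\}$ and gauges are nonzero scalars.

\begin{lem}\label{gauges}
There are gauges with $\|\gamma(g)\|$ arbitrarily small. For $\gamma\in\scS$ with $\|\gamma\|\leq2$, we have $\|\gamma\|_{C^l}\leq C_l\|\gamma\|$ for all $l$.
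\end{lem}

\begin{proof}
A smooth splitting of the filtration writes the operator of $E$ as $D''_0+\gamma$, with $\gamma$ a sum of terms of positive weight. Conjugating by $\Id+u$, with $u$ of weight $q$, adds $D''_0u$ to $\gamma^{(q)}$ and does not change the terms of lower weight. By Hodge theory for the elliptic complex defined by $D''_0$, we can therefore make $\gamma^{(1)},\gamma^{(2)},\dots$ coclosed in turn. Conjugating by $\bigoplus\tau^i\Id_{Q_i}$ then multiplies $\gamma^{(q)}$ by $\tau^q$.

The last claim follows from elliptic estimates by induction on $q$, because $(D''_0)^*\gamma^{(q)}=0$ and $D''_0\gamma^{(q)}$ is quadratic in the terms of lower weight.
\end{proof}

\begin{lem}\label{rigidity}
Let $\gamma\in\scS$, and let $H$ be a metric on $G_\gamma$ over $\Xo$ with $K(H)=c$ and $\dist(h,H)$ bounded. Then $\gamma=0$, and $a^*H=h$ for a filtration-preserving automorphism $a$ of the Higgs bundle $G$. For any gauge $g$, the map $ga$ is a gauge with $\gamma(ga)=a^{-1}\gamma(g)a$.
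\end{lem}

\begin{proof}
Apply Lemma \ref{liouville}(iii) to the inclusion $\iota:Q_1\to G_\gamma$. The endomorphism $\iota^*\iota$ of $Q_1$ extends to $X$ by Hartogs' theorem, so it is a positive scalar. The orthogonal complement $\ker\iota^*$ is a Higgs subbundle, so the quotient metric on $G_\gamma/Q_1$ is again Hermitian-Einstein, and at bounded distance from a smooth metric. By induction we obtain an isomorphism $a:G\to G_\gamma$ over $\Xo$ with $a^*H=h$. It has the form $a=(\Id+u)a_0$, where $a_0$ is a constant scalar on each $Q_i$ and $u$ is a sum of terms of positive weight. It extends to $X$ by Hartogs' theorem.

That $a$ is a morphism means $D''_0u+\gamma(\Id+u)=0$. If $\gamma\neq0$, its nonzero term of lowest weight would thus be both exact and coclosed, which is impossible. So $\gamma=0$. Finally, $a$ and its adjoint both commute with $D''_0$, by Lemma \ref{liouville}(iii). Hence conjugation by $a$ preserves $\scS$.
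\end{proof}

Next we estimate how far $h$ is from being a solution. Write $K^\gamma_\epsilon$ for the operator $K_\epsilon$ of $\pi^*G_\gamma$, and let $R=i(F_h+[\phi_0,\phi_0^*])$ on $G$. Since $nR\wedge\omega^{n-1}=c\,\omega^n$,
$$(K^0_\epsilon(h)-c)\,\omega_\epsilon^n=nR\wedge(\omega_\epsilon^{n-1}-\omega^{n-1})-c\,(\omega_\epsilon^n-\omega^n).$$
The $\omega_\epsilon$-norm of a form pulled back from $X$ is at most a constant times its $\omega$-norm. With Lemma \ref{gauges}, this gives for $\|\gamma\|\leq2$
\begin{equation}\label{error}
|K^0_\epsilon(h)-c|\leq C|\omega_\epsilon-\omega|_{\omega_\epsilon},\qquad|K_\epsilon^\gamma(h)-K^0_\epsilon(h)|\leq C\|\gamma\|.
\end{equation}
The functions $|\omega_\epsilon-\omega|_{\omega_\epsilon}$ are uniformly bounded. So by Proposition \ref{small},
\begin{equation}\label{errornorm}
\|K^0_\epsilon(h)-c\|_\epsilon=\begin{cases}o(1)&\text{for a tame family,}\\ O(\epsilon|\log\epsilon|)&\text{for a linear family.}\end{cases}
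\end{equation}

For a metric $H$ on $\pi^*E$, define
$$d(H)=\inf_g\Big(\|\gamma(g)\|+\sup_Y\dist(h,g^*H)\Big),$$
where $g$ runs over all gauges. Note that $|d(H)-d(H')|\leq\sup_Y\dist(H,H')$. The following is the key step.

\begin{prop}\label{gap}
Let $\epsilon_j\to0$, and let $H_j$ be metrics on $\pi^*E$ with $d(H_j)\leq1$ and $\sup_Y|K_{\epsilon_j}(H_j)-c|_{H_j}\to0$. Then $d(H_j)\to0$.
\end{prop}

\begin{proof}
It is enough to prove this along a subsequence. Choose gauges $g_j$, with $\gamma_j=\gamma(g_j)$, such that $\|\gamma_j\|+\sup\dist(h,g_j^*H_j)\leq2$. By Lemma \ref{gauges}, we may assume $\gamma_j\to\gamma\in\scS$ smoothly. By Lemma \ref{interior}, we may assume that $g_j^*H_j$ converges on $\Xo$, in $C^1_{\rm loc}$ and weakly in $W^{2,p}_{\rm loc}$. The limit is a Hermitian-Einstein metric on $G_\gamma$ over $\Xo$, smooth by elliptic regularity, and at bounded distance from $h$.

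By Lemma \ref{rigidity}, $\gamma=0$. After replacing $g_j$ by $g_ja$, we still have $\gamma_j\to0$, and now $u_j=\dist(h,g_j^*H_j)\to0$ locally uniformly on $\Xo$. By \eqref{kato}, where $u_j>0$,
$$\Delta_{\epsilon_j}u_j\geq-f_j,\qquad f_j=|K_{\epsilon_j}(H_j)-c|_{H_j}+|K^{\gamma_j}_{\epsilon_j}(h)-c|_h.$$
We have $\|f_j\|_{\epsilon_j}\to0$ by \eqref{error} and \eqref{errornorm}. Proposition \ref{maxprin}(i) gives $\sup_Yu_j\to0$.
\end{proof}

\begin{prop}\label{existence}
Suppose that $\ell=1$, or that $\epsilon\to0$ through values for which $\pi^*E$ has a Hermitian-Einstein metric. Then for small $\epsilon$ there are $\omega_\epsilon$-Hermitian-Einstein metrics $H_\epsilon$ on $\pi^*E$ with $d(H_\epsilon)\to0$.
\end{prop}

\begin{proof}
Choose a gauge $g$ with $\|\gamma(g)\|\leq\epsilon$, and define a metric $h'$ on $\pi^*E$ by $g^*h'=h$. By \eqref{error} and \eqref{errornorm}, $\eta_\epsilon=\|K_\epsilon(h')-c_\epsilon\|_\epsilon$ tends to zero. Let $H_{\epsilon,t}=h'e^{s_t}$ be the path of Lemma \ref{UYpath} on $(Y,\omega_\epsilon)$. By \eqref{pathineq} and Proposition \ref{maxprin}(ii),
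$$\sup_Y|K_\epsilon(H_{\epsilon,t})-c_\epsilon|=t\sup_Y|s_t|\leq3\eta_\epsilon\qquad\text{for }0<t\leq1.$$
In particular $d(H_{\epsilon,1})\leq\epsilon+3\eta_\epsilon$.

Fix $\delta\in(0,1]$. By Proposition \ref{gap}, once $\epsilon$ is small there is no $t\in(0,1]$ with $d(H_{\epsilon,t})=\delta$. By continuity, $d(H_{\epsilon,t})<\delta$ for all such $t$.

It remains to see that $s_t$ is bounded as $t\to0$, since we can then take $H_\epsilon$ to be a limit of $H_{\epsilon,t}$. If $\pi^*E$ has a Hermitian-Einstein metric, this is part of Lemma \ref{UYpath}. If $\ell=1$, then $d(H_{\epsilon,t})<1$ says that $|s_t-b_t\Id|<1$ for some constant $b_t$, and $\int\tr s_t\,dm_\epsilon=0$ bounds $b_t$.
\end{proof}

To obtain a rate, we repeat the proof of Proposition \ref{gap} at the linearised level. For use in Section \ref{sub-section}, we allow a better approximate solution than $h$ when $\ell=1$. Let $\nu_\epsilon$ be as in Theorem \ref{semistable}, so that $\nu_\epsilon=0$ if $\ell=1$.

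\begin{prop}\label{rate}
Let $\tilde h_\epsilon$ be metrics on $\pi^*G$ which converge to $h$ uniformly on $Y$ and in $C^\infty_{\rm loc}(\Xo)$. If $\ell>1$, assume $\tilde h_\epsilon=h$. Let $e_\epsilon=K^0_\epsilon(\tilde h_\epsilon)-c$, and suppose that for some $\delta_\epsilon>0$
$$\|e_\epsilon\|_\epsilon\leq C\delta_\epsilon,\qquad\sup_{X_\tau}|e_\epsilon|\leq C_\tau\delta_\epsilon\ \text{ for each }\tau>0.$$
Then, with $H_\epsilon$ as in Proposition \ref{existence}, there are gauges $g_\epsilon$ such that
$$\|\gamma(g_\epsilon)\|+\sup_Y\dist(\tilde h_\epsilon,g_\epsilon^*H_\epsilon)\leq C(\delta_\epsilon+\sqrt{\nu_\epsilon}).$$
\end{prop}

\begin{proof}
Let $d_\epsilon$ be the infimum of the left hand side over all gauges, so that $d_\epsilon\to0$. If the claim fails, then $\delta_j+\sqrt{\nu_j}=o(d_j)$ along a sequence $\epsilon_j\to0$, where we write $j$ for $\epsilon_j$ in subscripts. Choose gauges $g_j$ with
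$$g_j^*H_j=\tilde h_je^{s_j},\qquad M_j:=\|\gamma_j\|+\sup_Y|s_j|\leq2d_j.$$
By \eqref{L1}, $|c_j-c|\leq C\delta_j$. By \eqref{error}, or trivially if $\ell=1$,
\begin{equation}\label{fj}
|K_j(H_j)-c|+|K^{\gamma_j}_j(\tilde h_j)-c|\leq C\delta_j+|e_j|+C\|\gamma_j\|.
\end{equation}
This is $O(M_j)$ on compact subsets of $\Xo$. By Lemmata \ref{gauges} and \ref{interior}, we may assume that $\gamma_j/M_j\to\hat\gamma$ smoothly on $X$, and that $s_j/M_j\to\sigma$ on $\Xo$, in $C^1_{\rm loc}$ and weakly in $W^{2,p}_{\rm loc}$. Here $|\sigma|\leq1$ and $(D''_0)^*\hat\gamma=0$.

We first show that $\hat\gamma=0$, for which we may assume $\ell>1$. Fix $i$, and let $p$ and $p_j$ be the projections onto $Q_1\oplus\dots\oplus Q_i$ which are orthogonal for $h$ and $he^{s_j}$ respectively. By \eqref{CW},
$$\int_Y|(D''_0+\gamma_j)p_j|^2\,dm_j=\rk E_i\,\big(c_j-\mu_j(\pi^*E_i)\big)=o(M_j^2).$$
On the other hand, $p_j=p+ps_j(\Id-p)+O(M_j^2)$ in $C^1_{\rm loc}(\Xo)$, and $[\gamma_j,p]=-p\gamma_j(\Id-p)$. So
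$$M_j^{-1}(D''_0+\gamma_j)p_j\to p\,(D''_0\sigma-\hat\gamma)(\Id-p)$$
locally uniformly. By Lemma \ref{measures} the limit vanishes. As this holds for all $i$, we get $\hat\gamma=D''_0\sigma^+$ on $\Xo$, where $\sigma^+$ is the part of $\sigma$ of positive weight. By Lemma \ref{liouville}(i) the same holds on $X$ in the sense of distributions. Since $\hat\gamma$ is smooth and coclosed, it vanishes.

The right hand side of \eqref{fj} is therefore $o(M_j)$, both locally uniformly and in the barrier norm. Dividing \eqref{diff} by $M_j$ and passing to the limit gives $L_h\sigma=0$ on $\Xo$. By \eqref{linid} and Lemma \ref{liouville}(ii), $D''_0\sigma=0$. So $\sigma$ extends to a self-adjoint endomorphism of the Higgs bundle $G$, and $he^{M_j\sigma}$ is Hermitian-Einstein. Lemma \ref{rigidity} gives automorphisms $a_j$ with $a_j^*(he^{M_j\sigma})=h$, which are bounded together with their inverses. If $\ell=1$, then $\sigma$ and $a_j$ are scalars. So in all cases $a_j^*(\tilde h_je^{M_j\sigma})=\tilde h_j$.

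For the gauges $g_ja_j$ we have $\|\gamma(g_ja_j)\|=o(M_j)$, and
$$\dist\big(\tilde h_j,(g_ja_j)^*H_j\big)=\dist(\tilde h_je^{M_j\sigma},\tilde h_je^{s_j})=o(M_j)$$
on $X_{\tau_0}$. By \eqref{kato}, \eqref{fj} for these gauges, and Proposition \ref{maxprin}(i), this bound holds on all of $Y$. Hence $d_j=o(M_j)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Theorem \ref{semistable}(ii)]
In Theorem \ref{main} we take $\ell=1$. In Theorem \ref{semistable}(ii), the Hitchin-Kobayashi correspondence provides the metrics $h_i$ and shows that the polystable bundles $\pi^*E$ have Hermitian-Einstein metrics. By Lemma \ref{rigidity}, every Hermitian-Einstein metric on $G$ is $\bigoplus h_i$ up to an automorphism.

In both cases Proposition \ref{existence} and Lemma \ref{gauges} give gauges with $\gamma(g_\epsilon)\to0$ smoothly and $g_\epsilon^*H_\epsilon\to h$ uniformly. Convergence in $C^\infty_{\rm loc}(\Xo)$ follows from Lemma \ref{interior} and Schauder estimates. For a linear family, \eqref{error} and \eqref{errornorm} allow us to apply Proposition \ref{rate} with $\tilde h_\epsilon=h$ and $\delta_\epsilon=\epsilon|\log\epsilon|$, which gives the stated rates.
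\end{proof}

\section{Blowups along submanifolds}\label{sub-section}

We prove Theorem \ref{expansion} by improving the approximate solution. Each point of $F$ is a line $L$ in a fibre of $N$. Choose a smooth self-adjoint section $P$ of $\pi^*\End E$ over $Y$ whose values on $F$ are
$$P(L)=\frac{R|_L}{\omega|_L}-\frac Bk.$$
Define $r=(\rho+\epsilon)^{1/2}$ and
$$\Gamma_\epsilon(t)=\log(t+\epsilon)-\sum_{j=1}^{k-2}\frac1j\Big(\frac{\epsilon}{t+\epsilon}\Big)^j,\qquad\tilde s_\epsilon=-\frac\epsilon k\big(\Gamma_\epsilon(\rho)B+P\big),\qquad\tilde h_\epsilon=he^{\tilde s_\epsilon}.$$

\begin{lem}\label{approx}
We have $|K_\epsilon(\tilde h_\epsilon)-c|+|\nabla\tilde s_\epsilon|_{\omega_\epsilon}\leq C\epsilon/r$, and $\|1/r\|_\epsilon\leq C$.
\end{lem}

\begin{proof}
We first compute in the model $\C^{n-k}\times\Bl_0\C^k$, with coordinates $(y,z)$ and $t=|z|^2$. Here the metric is $\eta_e=i\partial\db(|y|^2+t+e\log t)$ for a parameter $e\geq0$, the form $R$ has constant coefficients, and $B$ and $P$ are defined from $R$ as above. Relative to $\eta_0$, the metric $\eta_e$ has eigenvalue $1+e/t$ on the $k-1$ directions of $\C^k$ orthogonal to $z$, and eigenvalue $1$ on the others. Moreover $tP$ is a harmonic polynomial of bidegree $(1,1)$, and $t\Gamma_e'=1-(e/(t+e))^{k-1}$. For a function $g(t)$ we have $\Delta_{\eta_e}g=(tg')'+(k-1)tg'/(t+e)$. It follows that
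\begin{equation}\label{model}
\begin{gathered}
\Lambda_{\eta_e}R-\Lambda_{\eta_0}R=-\frac{e}{t+e}\Big(\frac{k-1}kB-P\Big),\qquad\Delta_{\eta_e}P=-\frac{kP}{t+e},\\
\Delta_{\eta_e}\Gamma_e(t)=\frac{k-1}{t+e},\qquad\Delta_{\eta_e}\sqrt{t+e}\geq\frac1{4\sqrt{t+e}}.
\end{gathered}
\end{equation}

Let $L_\epsilon$ be the linearisation of $K_\epsilon$ at $h$. We claim that on $Y$
\begin{equation}\label{actual}
\begin{gathered}
K_\epsilon(h)-c=-\frac{\epsilon}{r^2}\Big(\frac{k-1}kB-P\Big)+O(\epsilon/r),\qquad L_\epsilon P=\frac{kP}{r^2}+O(1/r),\\
\Delta_\epsilon\Gamma_\epsilon(\rho)=\frac{k-1}{r^2}+O(1/r),\qquad\Delta_\epsilon r\geq\frac1{4r}-C,\\
|\nabla P|_{\omega_\epsilon}+|d\Gamma_\epsilon(\rho)|_{\omega_\epsilon}=O(1/r).
\end{gathered}
\end{equation}
This is clear where $r$ is bounded below. So let $x\in Y$ be a point where $\delta=r(x)$ is small, and put $e=\epsilon/\delta^2\in(0,1]$. Take holomorphic coordinates $(y,z)$ centred at a point of $Z$ nearest to $\pi(x)$, with $Z=\{z=0\}$ and $\omega=\eta_0$ at the origin. Take also a holomorphic frame of $E$ which is unitary at the origin. These can be chosen from a $C^\infty$-bounded family.

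Dilation by $\delta$ lifts to a map $\Phi_\delta$ of the model, which depends smoothly on $\delta$ up to and including $\delta=0$. Hence so do the pullbacks under $\Phi_\delta$ of
$$\delta^{-2}\omega,\quad\delta^{-2}R,\quad\delta^{-2}\rho,\quad i\partial\db\log\rho,\quad h,\quad\phi,\quad B,\quad P.$$
At $\delta=0$ they take their model values, with $h$ flat and $\phi=0$. In particular $\delta^{-2}\Phi_\delta^*\omega_\epsilon=\eta_e+O(\delta)$ in every $C^l$-norm on bounded sets. The point $x$ corresponds to a point with $|y|\leq1$ and $t+e=1+O(\delta)$, and near such points the metrics $\eta_e$ are uniformly nondegenerate. Since $\Gamma_\epsilon(\delta^2t)=\Gamma_e(t)+\log\delta^2$, all the claims in \eqref{actual} except the first follow from \eqref{model} by scaling.

For the first claim, this argument gives an error $O(\delta)$, and we need $O(e\delta)$. If $t\leq\frac14$, then $e\geq\frac12$ and there is nothing to prove. If $t\geq\frac14$, the error is a smooth function of $\delta\geq0$ and $e\in[0,1]$, regarded as independent variables. It vanishes when $\delta=0$, and also when $e=0$ because $\Lambda_\omega R=c$. So it is $O(e\delta)$, and \eqref{actual} is proved.

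As $B$ is pulled back from $X$, both $|\nabla B|_{\omega_\epsilon}$ and $|L_\epsilon B|$ are bounded. Also $|\Gamma_\epsilon(\rho)|\leq C(1+|\log r|)\leq C/r$. Hence \eqref{actual} gives
$$K_\epsilon(h)-c+L_\epsilon\tilde s_\epsilon=O(\epsilon/r),\qquad|\tilde s_\epsilon|+|\nabla\tilde s_\epsilon|_{\omega_\epsilon}=O(\epsilon/r),\qquad|L_\epsilon\tilde s_\epsilon|=O(1).$$
By \eqref{diff}, the remaining terms of $K_\epsilon(\tilde h_\epsilon)$ are bounded by
$$C\big(|\tilde s_\epsilon||L_\epsilon\tilde s_\epsilon|+|\nabla\tilde s_\epsilon|^2_{\omega_\epsilon}+|\tilde s_\epsilon|^2\big),$$
which is $O(\epsilon/r)$ since $\epsilon\leq r^2$. Finally, taking $v=4r$ in the definition of the barrier norm gives $\|1/r\|_\epsilon\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
By Lemma \ref{approx}, Proposition \ref{rate} applies to $\tilde h_\epsilon$ with $\delta_\epsilon=\epsilon$. After scaling $h_\epsilon$ we thus have $h_\epsilon=\tilde h_\epsilon e^{s'}$ with $|s'|\leq C\epsilon$. So $|s_\epsilon-\tilde s_\epsilon|\leq C\epsilon$, which gives the first estimate.

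For the second, apply Lemma \ref{interior} to $s'$ on a ball of fixed size in the rescaled coordinates above, or without rescaling where $r$ is bounded below. The rescaled data lie in a compact set. By \eqref{L1} we have $|c_\epsilon-c|\leq C\epsilon$, so the rescaled difference $\delta^2|c_\epsilon-K_\epsilon(\tilde h_\epsilon)|$ is $O(\epsilon)$. Scaling back gives $|\nabla s'|_{\omega_\epsilon}\leq C\epsilon/r$. Since $e^{s_\epsilon}=e^{\tilde s_\epsilon}e^{s'}$, the result follows from Lemma \ref{approx}.
\end{proof}

\begin{rem}
For these metrics $\omega_\epsilon$, the same rescaling applies in Theorem \ref{semistable}(ii), with $h$ in place of $\tilde h_\epsilon$. It gives $|\nabla s_\epsilon|_{\omega_\epsilon}\leq C(\epsilon|\log\epsilon|+\sqrt{\nu_\epsilon})/r$. If $\omega$ is K\"ahler, then $\nu_\epsilon=O(\epsilon^2)$, because classes of degree $2n-2$ pulled back from $X$ vanish on $F$. So in that case the connections converge uniformly on $Y$ to the pullback of the connection of $\Gr(E)$, at rate $\sqrt\epsilon|\log\epsilon|$.
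\end{rem}

\begin{rem}\label{nocurv}
The curvatures need not converge uniformly. Let $E$ be a line bundle with $B(x)\neq0$ for some $x\in Z$, such as $\mathcal O(1)$ on $\pr^n$. Take a holomorphic disc in $Y$, with coordinate $\zeta$, transverse to $F$ at a point over $x$. Fix $T\geq1$. By Theorem \ref{expansion}, for small $\epsilon$ the average of $s_\epsilon$ over $|\zeta|^2=T\epsilon$ differs from its value at $\zeta=0$ by $-k^{-1}\epsilon(B(x)\log T+O(1))$, where the $O(1)$ term is bounded independently of $T$. By Jensen's formula this difference has size at most $CT\epsilon\sup_Y|F_{h_\epsilon}-F_h|_\theta$. Taking $T$ large shows that the supremum is bounded away from zero.
\end{rem}

\section{Semistable bundles}\label{ss-section}

In this section $E$ is semistable of slope $c$, and the quotients $Q_i$ of its Jordan-H\"older filtration are only assumed to be torsion-free. As before, $c_\epsilon=\mu_\epsilon(\pi^*E)\to c$.

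\subsection{The stability criterion}

We combine a gap for degrees on $X$ with a uniform comparison of degrees on $X$ and $Y$. The compactness argument in the first lemma is that of Bruasse \cite{Br}.

\begin{lem}\label{degreegap}
There is a $\delta_0>0$ such that, for every subsheaf $S\subset E$, the number $\deg S-c\rk S$ is either zero or at most $-\delta_0$.
\end{lem}

\begin{proof}
This number is the sum of the corresponding numbers for the sheaves $(S\cap E_i)/(S\cap E_{i-1})\subset Q_i$. So it is enough to consider subsheaves of $Q_i$. For a subsheaf of full rank, the number is minus the degree of an effective divisor. The degree of a nonzero effective divisor is bounded below by a positive constant, by Lelong's volume bound.

For subsheaves of smaller positive rank the number is negative, by stability. It therefore suffices to show that the degree attains its supremum among saturated sheaves $E_{i-1}\subset S\subset E_i$ of a fixed rank. By \eqref{CW}, the projections of a maximising sequence are bounded in $W^{1,2}$. A weak limit $p$ satisfies $p^2=p=p^*$ and $(\Id-p)D''p=0$, and its image lies between $E_{i-1}$ and $E_i$. By the regularity theorem of Uhlenbeck-Yau \cite{UY}, such a $p$ is the projection onto a saturated subsheaf. This subsheaf attains the supremum, by \eqref{CW} and weak lower semicontinuity.
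\end{proof}

\begin{lem}\label{comparison}
Let $\eta>0$. For all small $\epsilon$, every saturated $S\subset E$ satisfies
$$\deg_\epsilon\hat S\leq\deg S+\eta(1+|\deg S|).$$
\end{lem}

\begin{proof}
Fix a metric on $E$, and let $\sigma$ be the image in $\bigwedge^{\rk S}E$ of a local generator of $\det S$. The closed current $T=i\partial\db\log|\sigma|^2$ is globally defined, and $T'=T+C_0\omega\geq0$ for a constant $C_0$ independent of $S$. Since $\sigma$ vanishes only in codimension at least two, $T$ has no mass on proper analytic subsets. The same is true of the current associated with $\hat S$, which equals $T$ on $\Xo$. Therefore
$$\deg S=-\int_{\Xo}\Lambda T\,dm,\qquad\deg_\epsilon\hat S=-\int_{\Xo}\Lambda_\epsilon T\,dm_\epsilon.$$

The total mass of $T'$ is $M=nC_0-\deg S$. In a coordinate chart, $T$ plus a fixed multiple of the Euclidean form is closed and positive. By Lelong's monotonicity formula, the mass of $T'$ in a ball of radius $2\delta$ is thus at most $C(1+M)\delta^{2n-2}$. The $\delta$-neighbourhood of $Z$ is covered by $C\delta^{4-2n}$ such balls, so it carries mass at most $C\delta^2(1+M)$. Outside this neighbourhood $\omega_\epsilon\to\omega$ and $m_\epsilon\to m$ uniformly. Using the positivity of $T'$, we obtain
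$$\deg_\epsilon\hat S\leq C_0\int_Y\Lambda_\epsilon\omega\,dm_\epsilon-(1-o(1))\big(M-C\delta^2(1+M)\big),$$
where $o(1)$ is independent of $S$. The integral tends to $n$ by Lemma \ref{measures}. We conclude by choosing first $\delta$ and then $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semistable}(i)]
Every saturated subsheaf of $\pi^*E$ has the form $\hat S$, where $S\subset\pi_*\pi^*E=E$ is its direct image. If $\mu(S)\neq c$, then $\deg S\leq c\rk S-\delta_0$ by Lemma \ref{degreegap}. The function $x+\eta(1+|x|)$ is increasing for $\eta<1$. So Lemma \ref{comparison}, with $\eta$ small, gives $\deg_\epsilon\hat S\leq c\rk S-\delta_0/2<c_\epsilon\rk S$ for all small $\epsilon$, uniformly in $S$. Only the subsheaves with $\mu(S)=c$ remain to be tested.
\end{proof}

\subsection{The limit for a general graded object}

Now suppose that $\omega$ and $\omega_\epsilon$ are K\"ahler and that $\phi=0$. Let $\epsilon_j\to0$, and let $H_j$ be $\omega_{\epsilon_j}$-Hermitian-Einstein metrics on $\pi^*E$. Their Yang-Mills energies are determined by $c_{\epsilon_j}$, $[\omega_{\epsilon_j}]^n$ and $\mathrm{ch}_2(\pi^*E)\cdot[\omega_{\epsilon_j}]^{n-2}$, and so are bounded, as $\omega_\epsilon\leq C\theta$.

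We apply Uhlenbeck compactness \cite{Na,UY,Ti} on an exhaustion of $\Xo$. After passing to a subsequence, there is a closed set $\Sigma\subset\Xo$ outside which the connections converge smoothly, up to unitary gauge transformations, to a Hermitian Yang-Mills connection of finite energy with constant $c$. The $(2n-4)$-dimensional Hausdorff measure of $\Sigma$ is controlled by the energy, so that of the closed set $Z\cup\Sigma\subset X$ is finite. By the theorems of Bando-Siu \cite{BS}, the limit bundle extends to a polystable reflexive sheaf $E_\infty$ of slope $c$ on $X$, and the limit is its admissible Hermitian Yang-Mills connection, which is unique up to isomorphism.

As in \cite{Do,DW,Sib}, we identify $E_\infty$ by taking limits of holomorphic maps. The new point is that their mass cannot escape into $F$.

\begin{lem}\label{limitmaps}
Let $\mathcal A$ be a coherent sheaf on $X$ and let $\alpha:\mathcal A\to\bigwedge^qE$ be a nonzero morphism. There are constants $b_j>0$ such that, in the above gauges, $b_j\alpha$ subconverges on $\Xo\setminus\Sigma$ to a nonzero morphism $\mathcal A\to\bigwedge^qE_\infty$.
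\end{lem}

\begin{proof}
Cover $X$ by finitely many open sets $U_\beta$ over which $\mathcal A$ has finitely many generators, and let $v_{\beta l}$ be their images under $\alpha$. Choose $\chi_\beta\in C_c^\infty(U_\beta)$ with $\sum\chi_\beta^2=1$. On $Y$ put
$$u_j=b_j^2\sum_{\beta,l}\chi_\beta^2|v_{\beta l}|^2_{H_j},$$
with $b_j$ chosen so that $\sup_Yu_j=1$. On overlaps, each set of generators is a combination of the other with locally bounded coefficients. Hence $b_j^2|v_{\beta l}|^2_{H_j}\leq Cu_j$ over the support of $\chi_\beta$.

A holomorphic section $v$ of $\bigwedge^qE$ satisfies $\Delta_{\epsilon_j}|v|^2=|\partial v|^2-qc_{\epsilon_j}|v|^2$. Both $|d\chi_\beta|_{\omega_\epsilon}$ and $\Delta_\epsilon\chi_\beta^2$ are bounded. The Cauchy-Schwarz inequality thus gives $\Delta_{\epsilon_j}(\chi_\beta^2|v|^2)\geq-C|v|^2$, and so $\Delta_{\epsilon_j}u_j\geq-Cu_j\geq-C$.

By Proposition \ref{maxprin}(i), $\sup_{X_\tau}u_j\geq\frac12$ for a fixed small $\tau$. The mean value inequality then gives $\int_{X_{\tau/2}}u_j\,dm\geq C^{-1}$. The bounded holomorphic sections $b_jv_{\beta l}$ subconverge on $\{\chi_\beta\neq0\}\setminus(Z\cup\Sigma)$, and their limits satisfy the same relations, so they define a morphism. It is nonzero by dominated convergence.
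\end{proof}

\begin{proof}[Proof of Theorem \ref{semistable}(iii)]
Let $r_i=\rk E_i$. Apply Lemma \ref{limitmaps} to the Pl\"ucker maps and the wedge product maps
$$\sigma_i:\det E_i\to\textstyle\bigwedge^{r_i}E,\qquad\alpha_i:\det E_{i-1}\otimes Q_i\to\bigwedge^{r_{i-1}+1}E.$$
Holomorphic functions extend across closed sets of zero $(2n-2)$-dimensional measure \cite{Sh}. So the limits $\sigma_i^\infty$ and $\alpha_i^\infty$ extend to $X$, as morphisms into the double duals of the exterior powers of $E_\infty$.

At a general point $x$, the vectors $\sigma_i^\infty(x)$ are nonzero. They are then the Pl\"ucker vectors of the limit of the flags $(E_i)_x$. Hence the kernels of the maps $v\mapsto\sigma_i^\infty\wedge v$ form a filtration of $E_\infty$ by saturated subsheaves $E_i^\infty$ of rank $r_i$, and $\sigma_i^\infty$ gives a nonzero morphism $\det E_i\to\det E_i^\infty$. Thus $\deg E^\infty_i\geq cr_i$. As $E_\infty$ is semistable, equality holds, and this morphism is an isomorphism. In particular $Q_i^\infty=E_i^\infty/E_{i-1}^\infty$ is semistable of slope $c$.

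At a general point, $\alpha_i^\infty$ takes values in $\sigma_{i-1}^\infty\wedge E_i^\infty$, because this condition passes to the limit. So it defines a nonzero morphism $Q_i\to Q_i^\infty$ away from an analytic set of codimension two, and hence a nonzero morphism $Q_i^{**}\to(Q_i^\infty)^{**}$. The source is stable, and the target is semistable of the same rank and degree, so this is an isomorphism. Finally, a saturated subsheaf of slope $c$ in the polystable reflexive sheaf $E_\infty$ is a direct summand. Therefore $E_\infty\cong\bigoplus Q_i^\infty\cong\Gr(E)^{**}$.
\end{proof}

\end{document}
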